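\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\bq}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}

\title{Hypersurface singularities with a weighted homogeneous link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a weighted homogeneous isolated singularity in three variables whose link is a rational homology sphere. Let $g$ be an arbitrary isolated hypersurface singularity with the same link. For two large families of polynomials $f$ we prove that $g$ is semi-weighted homogeneous with the weights of $f$. The families include the singularities $x^ay+y^bz+z^cx$, and those whose weights differ by a factor of at most four. For these links the conjecture of Mendris and N\'emethi therefore holds with no assumption on the equation. The main tool is a surface of Picard number one, with ample anticanonical class, attached to any non-log-canonical hypersurface singularity with a star-shaped graph.
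\end{abstract}

\maketitle

\section{Introduction.}

A basic problem about normal surface singularities is to decide which analytic invariants are determined by the link. Mendris and N\'emethi \cite{MN} conjectured that if the link of an isolated hypersurface singularity is a rational homology sphere, then it determines the embedded topological type, the equivariant Hodge numbers and the multiplicity. They verified this among the suspensions of irreducible plane curves, and among weighted homogeneous germs. Braun and N\'emethi \cite{BN} verified it among Newton non-degenerate germs.

Each of these results compares two members of a given family. The conjecture asks for more: a member of the family should be compared with \emph{every} hypersurface singularity with the same link. This is a real problem already for weighted homogeneous germs. In \cite{LMN} the star-shaped graphs are singled out as the test case for the topological invariance of the geometric genus. It is shown there that a Gorenstein singularity with such a graph can have smaller geometric genus than the weighted homogeneous one. So the embedding in $\bc^3$ has to be used.

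Let $f(x,y,z)$ be a weighted homogeneous polynomial of degree $d$ with an isolated singularity. We order the variables so that their weights satisfy $w_1\le w_2\le w_3$, and we take $\gcd(w_1,w_2,w_3)=1$. Consider the following condition.
\begin{equation*}
\parbox{0.8\textwidth}{For every irreducible weighted homogeneous $h\in\bc[x,y]$ of degree less than $w_3$, the curve $\{f=h=0\}\subset\bc^3$ has at least two irreducible components.}\tag{$*$}
\end{equation*}
A germ is \emph{semi-weighted homogeneous of the type of $f$} if, in suitable coordinates, its initial form for the weights $w_i$ has degree $d$ and an isolated singularity. Our main result is the following (cf.\ \ref{main}).

\medskip
\noindent{\bf Theorem 1.} {\em Assume that the link of $f$ is a rational homology sphere, and that one of the following holds:

(a) the link has three singular fibers and $f$ satisfies $(*)$;

(b) $w_3\le\min\{6w_1,\,2w_1+2w_2\}$.

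\noindent Then every isolated hypersurface singularity $g:(\bc^3,0)\to(\bc,0)$ with the same oriented link is semi-weighted homogeneous of the type of $f$.}
\medskip

We add three comments.

(1) Nothing is assumed about the Newton diagram, the tangent cone or the Milnor number of $g$. If the geometric genus of $g$ is already known to be the weighted homogeneous one, then $g$ is an equisingular deformation of a weighted homogeneous singularity; see \cite[\S6]{TW} and \cite[(3.3)]{NW}. The content of Theorem 1 is that the geometric genus cannot drop.

(2) The homological assumption is needed. The germ $x^{20}+y^5+z^4$ satisfies (b), and it has the same link as $x^{21}+y^7+z^3$ \cite{MN}.

(3) The theorem falls short of the question which motivated it. We do not decide whether a rational homology sphere link always determines the geometric genus of a hypersurface. We do not even cover all weighted homogeneous links; \ref{left} describes what is missing.

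\medskip
Semi-weighted homogeneous germs of a fixed type form a connected $\mu$-constant family. Their embedded topological type, multiplicity and Hodge numbers depend only on the type \cite{Da,XY,Gr,St}. Hence we get:

\medskip
\noindent{\bf Corollary 1.} {\em For $f$ as in Theorem 1, all the isolated hypersurface singularities with the link of $f$ have the same embedded topological type, equivariant Hodge numbers, geometric genus, Milnor number and multiplicity.}

\medskip
\noindent{\bf Corollary 2.} {\em Provided that the link is a rational homology sphere, this applies to $x^ay+y^bz+z^cx$ for all $a,b,c\ge2$, and to $x^r+y^q+z^p$ for $p\le q\le r\le 4p$.}
\medskip

Part (a) comes from a statement which allows any genus. A singularity with a star-shaped graph has a \emph{graded model} $R$, which is a normal weighted homogeneous singularity with the same graph (cf.\ \ref{filt}).

\medskip
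\noindent{\bf Theorem 2.} {\em Let $g$ be an isolated hypersurface singularity with a star-shaped graph. Assume that its graded model is $\bc[x,y,z]/(f)$, where $f$ satisfies $(*)$. Then, in suitable coordinates, $g$ is a nonzero multiple of $f$ plus terms of higher weight.}
\medskip

For the proof we take a minimal model of the pair $(\bc^3,\{g=0\})$. Exactly one of its exceptional surfaces meets the strict transform. This surface provides a non-trivial deformation of $R$ of negative weight, and the vanishing of $H^2(S^5)$ forces a Picard number to be one. Sections 3 and 4 establish this for an arbitrary graded model. The relation between deformations of negative weight and projective surfaces goes back to Pinkham; see also Wahl \cite{Wa} for the log terminal case. Part (b) follows from an inequality for the orders of the coordinate functions.

\section{Graded rings associated with star-shaped graphs}

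\subsection{The central filtration.}\label{filt}
Let $(X,0)$ be a normal surface singularity whose minimal good resolution graph is star-shaped. The central curve $C$ has positive genus or at least three legs. Contracting the legs we get $X'\to X$, with exceptional curve $C$. Locally $(X',C)$ is a cyclic quotient of $(\bc^2,\{t=0\})$, with coordinates $(t,s)$. In particular $(X',C)$ is purely log terminal (plt). For the terminology of pairs see \cite{KM}.

Let $v$ be the order of vanishing along $C$. Set $I_k=\{\alpha\in\cO_{X,0}: v(\alpha)\ge k\}$ and
$$L_k=\cO_{X'}(-kC)/\cO_{X'}(-(k+1)C),\qquad
G=\bigoplus_{k\ge0}I_k/I_{k+1}\ \subset\ R=\bigoplus_{k\ge0}H^0(C,L_k).$$
We call $R$ the graded model. The parts $\{t\ne0\}$ of the above charts also serve as charts of $\Spec R\setminus\{0\}$.

\subsection{Facts.}\label{facts}\cite{Ne,Pi,TW}
{\em (1) $R$ is a normal graded domain, and $\Spec R$ has the same graph as $X$. If $X$ is weighted homogeneous, then $R$ is its coordinate ring.

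(2) $R/G$ has finite dimension, and $\dim\cO_{X,0}/I_k=ek^2/2+O(k)$, where $e=-C^2$ is computed on $X'$.

(3) The oriented link determines the graph. If $C$ is rational, then the graph determines the Hilbert series of $R$. If in addition there are three legs, then it determines $R$.}

\subsection{The integer $a$.}\label{aa}
From now on $X=\{g=0\}\subset(\bc^3,0)$, with coordinates $z_1,z_2,z_3$. Let $\omega=dz_1\wedge dz_2/g_{z_3}$, and write its divisor on $X'$ as $-(a+1)C$. Thus $K_{X'}+C=-aC$, and $a$ is determined by the graph. For the graph of $f$ one has
$$e=\frac{d}{w_1w_2w_3},\qquad a=d-w_1-w_2-w_3.$$
Kawamata--Viehweg vanishing gives $H^1(X',\cO(-kC))=0$ for $k>a$. Hence $G=R$ if $a\le0$.

If $a>0$ for the graph of $f$, then $w_3\le d/2$. Indeed, $f$ contains one of the monomials $z^n$, $z^nx$, $z^ny$, and $n=1$ would make $f$ smooth or of type $A$.

For two functions put $[\alpha,\beta]=d\alpha\wedge d\beta/\omega$. Up to sign, the $[z_i,z_j]$ are the partial derivatives of $g$, so they generate the Jacobian ideal $\Jac$ on $X$. Expanding in $(t,s)$ at a general point of $C$, we get
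\begin{equation}\label{br}
v([\alpha,\beta])\ge a+v(\alpha)+v(\beta).
\end{equation}
Equality holds if the initial forms of $\alpha$ and $\beta$ are algebraically independent.

\subsection{Lemma.}\label{low}
{\em Assume that $X$ has the graph of $f$, and that $R$ has the Hilbert series of $\bc[x,y,z]/(f)$.

(1) Let $0\ne x\in R_{w_1}$. A homogeneous element of $R[1/x]$ which is algebraically dependent on $x$ is a scalar multiple of a power of $x$.

(2) There is $y\in R_{w_2}$, independent of $x$, such that $R_k=\bc[x]_k$ for $k<w_2$ and $R_k=\bc[x,y]_k$ for $k<w_3$.

(3) $v(\fm)+v(\Jac)>d-w_3$, where $\fm$ is the maximal ideal.}

\begin{proof}
(1) Up to a scalar, such an element $\psi$ satisfies $\psi^p=x^q$ with $p,q$ coprime and $p>0$. Then $x$ is a $p$-th power in the fraction field, hence in $R$. Since $w_1$ is the least positive degree in $R$, we get $p=1$.

(2) This follows from (1) and the Hilbert series.

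(3) Note that $d-w_3=a+w_1+w_2$. If $v(\fm)=w_1$, we can choose the coordinates so that $v(z_1)=w_1$ and $v(z_2),v(z_3)\ge w_2$. Then \eqref{br} gives the claim. If $v(\fm)>w_1$, it is enough to show that $v([\alpha,\beta])\ge a+w_2$ for all $\alpha,\beta\in\fm$ with $[\alpha,\beta]\neq0$.

By \eqref{br} we may assume that $v(\alpha)<w_2$, so that $\alpha$ has initial form $x^r$. On the formal completion of $X'$ along $C\setminus\{x=0\}$, write $\alpha=\xi^r$, where $\xi$ has initial form $x$. Subtract from $\beta$ scalar multiples of powers of $\xi$, as long as this raises its order. This does not change $d\alpha\wedge d\beta$, so by \eqref{br} the process stops. The resulting initial form $\psi\in R[1/x]$ is independent of $x$ by (1). Put $\eta=rx^{r-1}\psi$ and $n=\deg\eta>0$. The initial form of $d\alpha\wedge d\beta$ is $dx\wedge d\eta$. Hence this form is regular on $\Spec R\setminus\{0\}$, and $v([\alpha,\beta])=a+w_1+n$.

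At a zero of $x$ choose the chart so that $x=t^{w_1}s^m$, and write $\eta=t^n\eta_0(s)$. If $\eta_0$ has order $l<0$, then $dx\wedge d\eta$ has order exactly $m-1+l$ in $s$, because $w_1l-nm\ne0$. So $l>-m$. Therefore $x\eta\in R\setminus\bc[x]$, and (2) gives $w_1+n\ge w_2$.
\end{proof}

\section{A minimal model of the embedding}

In sections 3 and 4 the graded model is arbitrary, and $a>0$.

\subsection{The construction.}\label{model}
By finite determinacy we may assume that $g$ is a polynomial. Let $V\subset\bc^3$ be an affine neighborhood of $0$ in which $X\setminus\{0\}$ is smooth. On any model of $V$, we denote by $E$ the reduced exceptional divisor and by $\tilde X$ the strict transform of $X$.

Start with a log resolution of $(V,X)$ which is an isomorphism over $V\setminus\{0\}$. Run the three-dimensional minimal model program over $V$ for $K+E+\tilde X$ \cite{FA,KM}. Then run it for $K+E+(1-\epsilon)\tilde X$, with $\epsilon>0$ small and rational. All the steps of the second program are trivial for $K+E+\tilde X$, by the bound on the length of extremal rays \cite[3.2]{Bi}. We obtain a projective birational map $\pi:Y\to V$ with the following properties:

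(i) $Y$ is $\bq$-factorial and klt, $(Y,E)$ is dlt, and $(Y,E+\tilde X)$ is log canonical;

(ii) both $K_Y+E+\tilde X$ and $K_Y+E+(1-\epsilon)\tilde X$ are nef over $V$.

Since $a>0$, $X$ is not log canonical, so $E\ne\varnothing$. Since $V$ is smooth, $E=\pi^{-1}(0)$, and it is connected. By (i), $\cO_Y(D)$ is Cohen--Macaulay for every Weil divisor $D$ \cite[5.25]{KM}. Also by (i), the components of $E$ are normal with quotient singularities.

\subsection{Proposition.}\label{one}
{\em $\tilde X=X'$. Exactly one component $S$ of $E$ meets $\tilde X$, and $S\cap\tilde X=C$.}

\begin{proof}
Take a general point of a curve in $\tilde X\cap E$. By the classification of log canonical surface pairs \cite[4.15]{KM}, a transversal slice there is a cyclic quotient of $\bc^2$, with $\tilde X$ and $E$ as the images of the two axes. So $\tilde X$ is regular in codimension one. It is Cohen--Macaulay, hence normal. Moreover, $K_Y+E+\tilde X$ restricts to $K_{\tilde X}+C^*$, where $C^*$ is the reduced exceptional curve of $\tilde X$.

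The pair $(\tilde X,C^*)$ is log canonical, and $K_{\tilde X}+C^*$ is nef over $X$. The pair $(X',C)$ is plt, and $K_{X'}+C=-aC$ is ample over $X$. By the negativity lemma, the two divisors have the same pull-back to a common resolution. Hence there is a crepant morphism $(\tilde X,C^*)\to(X',C)$. It contracts no curve, since $(X',C)$ is plt.

Every component of $E$ is $\bq$-Cartier. So if it meets $\tilde X$, then it contains $C$. The transversal slice shows that there is only one such component.
\end{proof}

\subsection{Notation.}
Put $Z=E-S$ and $B=S\cap Z$. Then $B$ is a curve, possibly empty, disjoint from $C$. Let $\nu$ be the order of vanishing along $S$, let $N=\nu(g)$, and let $A>0$ be the log discrepancy of $S$ over $V$. Let $q$ be the order of the cyclic group in the slice transversal to $C$. Then $S|_{\tilde X}=C/q$ and $\tilde X|_S=C/q$.

The divisor of $g$ is $\tilde X+NS$ plus a divisor supported on $Z$. Intersecting it with $C$, we find that $C^2=Ne>0$ on $S$. So $B$ is negative definite, by the Hodge index theorem.

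\subsection{Proposition.}\label{rho}
{\em Every divisor on $S$ is numerically equivalent to a rational combination of $C$ and the components of $B$.}

\begin{proof}
Let $D$ be a $\bq$-divisor on $S$. After adding components of $B$, we may assume that its class restricts to zero in $H^2(B,\bq)$. By the Mayer--Vietoris sequence of $E=S\cup Z$, this class extends to $E$. Hence it extends to the preimage in $Y$ of a small ball.

Pull the extension back to a resolution $\mu:\hat Y\to Y$ which is an isomorphism outside $E$. Since $H^2(S^5,\bq)=0$, the pull-back is the class of a $\bq$-divisor $\hat D$ supported over $0$. It is numerically trivial over $Y$. So $\hat D=\mu^*\mu_*\hat D$, by the negativity lemma. Therefore $D\equiv(\mu_*\hat D)|_S$. The components of $Z$ restrict to divisors supported on $B$. Modulo these, $S|_S\equiv-C/qN$.
\end{proof}

\section{The exceptional surface}

\subsection{The surface $P$ and the ring $T$.}\label{PT}
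Let $S\to P$ be the contraction of $B$ to finitely many normal points. The curve $C$ avoids these points. By \ref{rho} it meets every curve of $P$, so it is ample and $P$ is projective. Also by \ref{rho}, the Weil divisors of $P$ modulo numerical equivalence have rank one.

The sheaf $M_k=\cO_Y(-kS)/\cO_Y(-(k+1)S)$ is Cohen--Macaulay, hence reflexive of rank one on $S$. Along a curve $\Gamma\subset S$ not contained in $B$, the pair $(Y,S)$ is transversally a quotient of $(\bc^2,\text{axis})$ by a cyclic group, of order $m_\Gamma$ say. These local models give a $\bq$-divisor $H$ on $P$ such that
$$M_k=\cO_P(\lfloor kH\rfloor)\quad\text{on } S\setminus B,$$
compatibly with products. The coefficient of $\Gamma$ in $H$ has denominator $m_\Gamma$. The different is $\Delta=\sum(1-1/m_\Gamma)\Gamma$.

On $Y\setminus Z$ we have $\tilde X\sim-NS$ and $K_Y+S\sim AS$. Hence on $P$
$$NH\sim_\bq C/q,\qquad K_P+\Delta\sim_\bq-AH.$$
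In particular $H$ is ample. Define the normal graded domain
$$T=\bigoplus_{k\ge0}H^0(P,\cO_P(\lfloor kH\rfloor)).$$
Then $P=\Proj T$, and $T$ determines $\Delta$ \cite{De}. A function $\alpha$ on $(\bc^3,0)$ has a nonzero initial form in $T_{\nu(\alpha)}$. Let $\tau\in T_N$ be the initial form of $g$.

\subsection{Proposition.}\label{ext}
{\em $T/(\tau)=R$, with the degrees of $R$ multiplied by $q$. In particular, if $\nu(\alpha)<N$, then $\nu(\alpha)=q\,v(\alpha|_X)$.}

\begin{proof}
The quotient $\cO_Y(-kS)/\cO_Y(-kS-\tilde X)$ is reflexive on $X'$. The slice transversal to $C$ identifies it with $\cO_{X'}(-\lceil k/q\rceil C)$. So we have exact sequences
$$0\to\cO_P(\lfloor(k-N)H\rfloor)\xrightarrow{\ \tau\ }\cO_P(\lfloor kH\rfloor)\to L_{k/q}\to0,$$
where the last term is zero if $q\nmid k$. It remains to show that $H^1(P,\cO(\lfloor kH\rfloor))=0$ for all $k$.

We use Sakai's theorem \cite[5.1]{Sa}: on a normal projective surface, $H^1(\cO(K+\lceil D\rceil))=0$ for every nef and big $\bq$-divisor $D$. For $k<0$, take $D=-kH$ and apply Serre duality. For $k\ge0$, take $D=kH-\Delta-K_P\sim_\bq(k+A)H$; then $K_P+\lceil D\rceil=\lfloor kH\rfloor$.
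\end{proof}

\subsection{Proposition.}\label{cone}
{\em The graded ring $T$ is not the polynomial ring $R[\tau]$.}

\begin{proof}
Suppose that it is. Then $P$ is a cone over $C=\Proj R$, and every component of $\Delta$ other than $C$ is a ruling. Write $(K_Y+E+\tilde X)|_S=K_S+\Theta$. The pair $(S,\Theta)$ is log canonical, and $\Theta$ is supported on $C$, $B$ and the support of $\Delta$.

Take a smooth surface $\hat S\to S$ on which the rulings form a fibration, with general fiber $\ell$. Write the pull-back of $K_S+\Theta$ as $K_{\hat S}+\hat\Theta$. The coefficients of $\hat\Theta$ are at most one. Only two of its components can meet $\ell$, namely $C$ and a curve over the vertex, and both are sections. Hence $(K_Y+E+\tilde X)\cdot\ell\le0$. Since $\tilde X\cdot\ell>0$, this contradicts \ref{model}(ii).
\end{proof}

\subsection{Proposition.}\label{klt}
{\em If $(P,\Delta)$ is klt, then $G=R$.}

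\begin{proof}
Near $B$ we have $K_S+\Theta=K_S+\Delta+B$, and this divisor is nef over $P$. By the negativity lemma, every component of $B$ has discrepancy at most $-1$ with respect to $(P,\Delta)$. So $B=\varnothing$, and $E=S$ by connectedness.

Now $-NS\sim\tilde X$ is nef over $V$, and $K_Y=(A-1)S$. Kawamata--Viehweg vanishing gives $H^1(Y,\cO_Y(-kS))=0$ for $k\ge0$. Hence every nonzero homogeneous element of $T$ is the initial form of a function. By \ref{ext} the same holds for $R$.
\end{proof}

\section{From the exceptional surface to the equation}

\subsection{Proposition.}\label{eq}
{\em Assume that $a>0$ and $R=\bc[x,y,z]/(f)$. Then
$$T=\bc[x,y,z,\tau]/(f+\tau h),$$
where $h\in\bc[x,y]$ is nonzero and weighted homogeneous, of degree less than $w_3$ for the weights $w_i$.}

\begin{proof}
By \ref{ext}, $T$ is generated by $\tau$ and lifts of $x,y,z$. Its single relation has degree $qd$ and reduces to $f$ modulo $\tau$.

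On $(\bc^3,0)$, the function $g$ is integral over $\fm\cdot\Jac$ \cite[7.1.5]{HS}. Hence $N\ge\nu(\fm)+\nu(\Jac)$. Both summands are positive, so both are less than $N$. Then \ref{ext} and \ref{low}(3) give
$$N\ge q\,\big(v(\fm)+v(\Jac)\big)>q(d-w_3)\ge qd/2.$$
So the relation is linear in $\tau$. The coefficient $h$ of $\tau$ has degree $qd-N<qw_3$ in $T$, so it does not involve $z$. Finally, $h\ne0$ by \ref{cone}.
\end{proof}

\subsection{Proposition.}\label{const}
{\em If in addition $f$ satisfies $(*)$, then $h$ is constant.}

\begin{proof}
Suppose that $h$ has $n\ge1$ distinct irreducible factors $h_1,\dots,h_n$. Let $r$ be the number of components of the curve $\{f=h=0\}\subset\bc^3$. The divisor $\{h=0\}$ of $\Spec T$ is the product of this curve with the $\tau$-axis. So it defines $r$ irreducible curves on $P$.

We have $T[1/h]=\bc[x,y,z][1/h]$. Hence $P$ is rational, and a numerically trivial Weil divisor on $P$ has a principal multiple. The units on $P\setminus\{h=0\}$ are, up to scalars, the products $\prod h_i^{k_i}$ of degree zero. They form a group of rank $n-1$. So the $r$ curves span a space of dimension $r-n+1$ modulo numerical equivalence. By \ref{PT} this dimension is one, that is, $r=n$.

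On the other hand, each curve $\{f=h_i=0\}$ has at least two components, by $(*)$. The only component which two of these curves can share is the $z$-axis. Hence $r\ge n+1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem 2.}
If $a\le0$, then $G=R$ by \ref{aa}. If $a>0$, then $T=\bc[x,y,z]$ by \ref{eq} and \ref{const}. So $P$ is a weighted projective plane, and $\Delta$ is supported on the coordinate lines, with coefficients less than one. This pair is klt, so $G=R$ by \ref{klt}.

Choose functions with initial forms $x,y,z$. Since these forms generate $G$, the monomials of weight at least $k$ in the three functions generate $I_k$. In particular the functions generate $\fm$, so they extend to coordinates of $(\bc^3,0)$. In these coordinates $G$ is the quotient of the polynomial ring by the initial form of $g$. So this initial form is a scalar multiple of $f$. \qed

\subsection{Remark.}\label{left}
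Condition $(*)$ was used only in the last step of \ref{const}. Without it, the argument shows that a counterexample would have $T=\bc[x,y,z,\tau]/(f+\tau h)$, with $(P,\Delta)$ not klt, and with some factor of $h$ cutting an irreducible curve on $\{f=0\}$. We can neither exclude nor realize this situation in general.

\section{From the link back to the weights}

\subsection{Proposition.}\label{ineq}
{\em Assume that $a>0$. For any coordinates put $u_i=v(z_i)$, and let $d_0$ be the order of $g$ for the weights $u_i$. Then}
$$e\,u_1u_2u_3\ \le\ d_0\ \le\ a+u_1+u_2+u_3.$$

\begin{proof}
Let $\sigma$ be the monomial valuation with weights $u_i$. Then $v(\alpha|_X)\ge\sigma(\alpha)$ for every $\alpha$. So the image $J_k$ of $\{\sigma\ge k\}$ in $\cO_{X,0}$ is contained in $I_k$. The graded ring of the filtration $J_k$ is $\bc[z_1,z_2,z_3]/(g_0)$, where $g_0$ is the initial form of $g$. Comparing colengths and using \ref{facts}(2), we get the first inequality.

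Write $K_Y+E+\tilde X=\pi^*(K_V+X)-Q$. Then $-Q$ is nef over $V$, and $Q|_{X'}=aC$. Log canonicity gives $\sum u_i-d_0+\sigma(Q)\ge0$. So it is enough to show that $\sigma(Q)\le a$.

Choose an exceptional divisor $Q'$ such that $-Q'$ is ample over $V$. For rational $\delta>0$, some multiple of $Q+\delta Q'$ is defined by $\mathfrak a\cO_Y$, for an ideal $\mathfrak a\subset\cO_V$. We have $\sigma(\mathfrak a)\le v(\mathfrak a|_X)$. Letting $\delta\to0$ gives the claim.
\end{proof}

\subsection{The choice of coordinates.}\label{coord}
In \ref{coord}--\ref{uw} we assume that $X$ has the link of $f$, that this link is a rational homology sphere, that $a>0$, and that (b) holds. By \ref{facts}(3), Lemma \ref{low} applies.

The orders of the coordinates are bounded, since $I_k\subset\fm^2$ for large $k$. Choose coordinates with $\sum u_i$ maximal and $u_1\le u_2\le u_3$. Let $\xi_i\in R$ be their initial forms. By maximality, no $\xi_i$ is a polynomial in the other two.

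\subsection{Lemma.}\label{prod}
$\prod_i\min\{u_i,w_3\}\ge w_1w_2w_3$.

\begin{proof}
Let $\mathfrak n=(x,y)\subset\bc[x,y]$. We start with an observation about two homogeneous elements of $\mathfrak n^2$, neither of which is a polynomial in the other. If both are powers of $x$, the product of their degrees is at least $6w_1^2$. Otherwise it is at least $2w_1(w_1+w_2)$. By (b), in both cases it is at least $w_1w_3$.

Assume that $u_3\ge w_3$. The claim is clear if $u_2\ge w_2$. Otherwise $\xi_1$ and $\xi_2$ are powers of $x$, with exponents at least two, and the observation applies to them.

Assume that $u_3<w_3$. Then all the $\xi_i$ lie in $\bc[x,y]$. Their linear parts do not span $\mathfrak n/\mathfrak n^2$, since otherwise two of the $\xi_i$ would generate $\bc[x,y]$. After a linear change among coordinates of equal order, two of the three forms lie in $\mathfrak n^2$. Call them $\eta$ and $\eta'$. If the third form has degree at least $w_2$, the observation finishes the proof. Otherwise the third form is $x^r$.

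If $r=1$, then $\eta,\eta'\notin\bc[x]$, so their degrees are at least $w_1+w_2$. They cannot both be linear in $y$, because then one would be a polynomial in $x$ and the other. Hence $u_1u_2u_3\ge w_1(w_1+w_2)\cdot2w_2\ge w_1w_2w_3$.

If $r\ge2$, then all three forms lie in $\mathfrak n^2$. If one of them has degree at least $w_2$, apply the observation to the other two. If not, then all three are powers of $x$, with exponents at least $3$, $4$ and $5$. Then $u_1u_2u_3\ge60w_1^3>w_1w_2w_3$.
\end{proof}

\subsection{Corollary.}\label{uw}
{\em $u_i=w_i$ for all $i$, and $d_0=d$.}

\begin{proof}
Put $\Phi(u)=e\,u_1u_2u_3-\sum u_i$. Then $\Phi(u)\le a=\Phi(w)$, by \ref{ineq} and \ref{aa}.

By \ref{prod} there are real numbers $u_i'$ with $w_1\le u_i'\le\min\{u_i,w_3\}$ and $\prod u_i'=\prod w_i$. The triple $(\log u_i')$ is majorized by $(\log w_i)$. By strict convexity $\sum u_i'\le\sum w_i$. So $\Phi(u')\ge\Phi(w)$, with equality only if $u'$ is a permutation of $w$.

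On the orthant above $u'$, the partial derivatives of $\Phi$ are at least $d/w_3-1>0$. So $\Phi(u)\ge\Phi(u')$, with equality only if $u=u'$. All these inequalities must be equalities, hence $u=w$. Then \ref{ineq} gives $d_0=d$.
\end{proof}

\subsection{Proof of Theorem 1.}\label{main}
If $a\le0$, then $f$ is a rational double point, since the link of a simple elliptic singularity is not a rational homology sphere. Rational double points are determined by their links. So we may assume that $a>0$.

\medskip
\noindent{\bf (Case a)} By \ref{facts}(3), the graded model of $g$ is $\bc[x,y,z]/(f)$. Theorem 2 applies.

\medskip
\noindent{\bf (Case b)} Take the coordinates of \ref{coord}. By \ref{uw} their orders are the $w_i$, and the initial form $g_0$ of $g$ has degree $d$. By \ref{low}(1), $\xi_1$ and $\xi_2$ are independent. So the relations among the $\xi_i$ are generated by one irreducible polynomial $g_1$, of degree $d_1$ say, and $g_1$ divides $g_0$. We show that $g_0=g_1$ up to a scalar.

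First, \eqref{br} gives $v(g_{z_3})=a+w_1+w_2=d-w_3$. This means that $(\partial g_0/\partial z_3)(\xi)\ne0$. Hence $g_1^2\nmid g_0$.

Next, suppose that $g_0$ has another irreducible factor $g_2$. We use the notation of \ref{ineq}. Since $v(g_1)>d_1$, any multiple of $g_1^j$ of weight at least $k-j$ lies in $I_k$. Therefore
$$\dim I_k/J_k\ \ge\ \sum_{l=k-j}^{k-1}\dim\big(\bc[z_1,z_2,z_3]/(g_2)\big)_{l-jd_1}.$$
For $j=\lfloor k/(2d_1+2)\rfloor$, the right hand side grows quadratically in $k$. But both $I_k$ and $J_k$ have colength $ek^2/2+O(k)$, since $d_0=d$. This is a contradiction.

So $\bc[z_1,z_2,z_3]/(g_0)$ embeds in $R$. The two rings have the same Hilbert series, hence they are equal. Since $R$ is normal, $g_0$ has an isolated singularity. \qed

\subsection{Proof of Corollary 2.}
For $x^r+y^q+z^p$ we have $w_3\le4w_1$, which implies (b).

For $f=x^ay+y^bz+z^cx$, the only possible singular orbits are the three axes. So either $f$ is of type $A$, and we are done, or the link has three singular fibers. By cyclic symmetry we may assume that $z$ has the largest weight. Every curve $\{f=h=0\}$ in $(*)$ contains the $z$-axis. If $h=x$ or $h=y$, it contains a second axis. Any other irreducible $h$ has a zero $(x_0,y_0)$ with $x_0y_0\ne0$, and $f(x_0,y_0,z)$ has a root. This gives a second component. So (a) holds. \qed

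\end{document}
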